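\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\As}{\mathscr A}
\newcommand{\Bs}{\mathscr B}
\newcommand{\Cs}{\mathscr C}
\newcommand{\Ds}{\mathscr D}
\newcommand{\Hs}{\mathscr H}
\newcommand{\Ns}{\mathscr N}
\newcommand{\Ss}{\mathscr S}
\newcommand{\Ts}{\mathscr T}
\newcommand{\Ys}{\mathscr Y}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\operatorname{Lip}}
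\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Finite range decomposition for general covariances]{Finite range decomposition for general covariances and sharp bounds for gradient Gaussian measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a covariance on a discrete torus which dominates a multiple of that of the (possibly fractional) free field. We show that it has a finite range decomposition with the natural estimates if and only if its own kernel satisfies the corresponding estimates. Neither translation invariance nor locality of the inverse is assumed. For gradient Gaussian fields we construct in addition a decomposition which is holomorphic over the whole cone of elliptic coefficients and obeys matching upper and lower bounds in Fourier space. Its decay $e^{-\omega}$ can be prescribed exactly when $\int_1^\infty\omega(t)t^{-2}\,dt<\infty$.
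\end{abstract}
\keywords{Gradient Gaussian field, finite range decomposition, renormalisation, Schur complement}
\maketitle

\section{Introduction}

In this paper we determine which non-degenerate covariances on the torus $(\Z/L^N\Z)^d$, $d\ge2$, are sums $\sum_k\Cs_k$ of covariances with range $\frac12L^k$ that are smooth on their own scale, uniformly in $N$. Adams, Koteck\'y and M\"uller \cite{AKM13} obtained such a decomposition for the Green function of a constant coefficient system $\nabla^*A\nabla$. For $A\ge c_0$ they proved
\begin{equation}\label{AKM}
\|\nabla^\alpha D_A^j\Cc_{A,k}(x)\|\le C_\alpha\,(2/c_0)^j\,j!\;L^{-(k-1)(d-2+|\alpha|)}L^{\eta(\alpha,d)} .
\end{equation}
We show that the difference operator is not needed for a result of this kind (Theorem~\ref{T:general}). For difference operators we then obtain the sharp form of the estimates (Theorem~\ref{T:family}).

In probabilistic terms, one wants to write a Gaussian field with long range correlations as a sum of independent fields, each with a finite range of dependence. Cutting off the kernel in space gives finite range and destroys positivity, while cutting off in frequency does the opposite. Brydges, Guadagni and Mitter \cite{BGM04} asked which fields admit a decomposition with both properties, and the question is posed again in \cite[Section~1.2]{Bau13}.

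The known constructions use special structure. Radial functions are treated in \cite{HS02}. In \cite{BGM04,BT06,AKM13} one averages Poisson kernels of a local operator. Runa \cite{Run15} extended this method, with the factor $L^\eta$, to slowly varying, nearly constant coefficients in $d\ge3$. Bauerschmidt \cite{Bau13} used the functional calculus of a local operator and finite propagation speed; see \cite{Sch22} for a refinement. His method removes $L^\eta$ from \eqref{AKM} for each fixed $j$, but the dependence of the constants on $j$ is not controlled. The closest earlier result for families is due to Buchholz \cite{Buc18}. He fixes a compact set of coefficients and integers $n<\tilde n$, and obtains the spatial estimates for $|\alpha|\le n$ together with lower bounds in Fourier space. His upper and lower bounds decay polynomially and differ by a factor of order $L^{4(d+\tilde n)+2}$.

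Our results go beyond this work in two directions. First, Theorem~\ref{T:general} answers the question of \cite{BGM04}, for decompositions with the natural estimates, among all covariances on the torus which dominate a free field. The pieces are rational functions of the covariance, so analytic dependence on parameters is automatic. Secondly, Theorem~\ref{T:family} gives one decomposition for all elliptic $A$. It satisfies \eqref{AKM} for all $\alpha$ and $j$ with the optimal dependence on $L$ and the optimal radius of analyticity. Its Fourier bounds match up to constants independent of $L$, and they reach the limit of the decay compatible with finite range.

Lower bounds matter in the renormalisation group approach to anisotropic models. As shown in \cite{Buc18}, they allow one to differentiate expectations with respect to $A$ without differentiating the integrand. Our estimates make these expectations analytic in $A$, uniformly in the scale and the volume (Corollary~\ref{C:int}).

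The results are stated in Section~\ref{S:res}. Theorem~\ref{T:general} is proved in Section~\ref{S:con}. Section~\ref{S:fix} contains the estimates for a fixed difference operator, Section~\ref{S:ana} the dependence on $A$, and Section~\ref{S:opt} the proofs of optimality.

\section{Notation and main results}\label{S:res}

Let $d\ge2$, $m\ge1$, $L\ge2$ and $N\ge1$ be integers. We write $\T_N=(\Z/L^N\Z)^d$ and denote by $\rho_\infty$ the distance on $\T_N$ induced by the maximum norm. Let $\mathcal V_N=(\R^m)^{\T_N}$ with the $\ell_2$ scalar product, and let $\mathcal X_N$ be the subspace of fields with mean zero. An operator $\Cs$ on the complexification of $\mathcal V_N$ has a matrix valued kernel $\Cc(x,y)$. We call it \emph{symmetric} if $\Cc(y,x)=\Cc(x,y)^{T}$, and we denote by $\Re\Cs$ the operator with kernel $\Re\Cc$. For $\alpha\in\N_0^{2d}$, $\nabla^\alpha$ is the corresponding forward difference in $(x,y)$. The lattice Laplacian is $\Delta$.

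Momenta $p,q$ belong to $(\R/2\pi\Z)^d$, and $|p|$ is the length of the representative in $(-\pi,\pi]^d$. The dual torus is $\widehat\T_N=(2\pi L^{-N}\Z/2\pi\Z)^d$. Scalar functions of $p$ are identified with the Fourier multipliers they define. We write $f\asymp g$ if $cg\le f\le Cg$ with positive constants $c,C$.

Fix $0<s\le d$, $c_0>0$ and numbers $M=(M_\alpha)_{\alpha\in\N_0^{2d}}$. Let $\mathfrak K$ be the set of symmetric operators $\Cs$ such that
\begin{gather}
\Re\Cs\ge c_0\,(L^{-2N}-\Delta)^{-s/2},\label{lower}\\
\|\nabla^\alpha\Cc(x,y)\|\le M_\alpha\int_{1+\rho_\infty(x,y)}^{2L^N}t^{s-d-|\alpha|-1}\,dt\quad\text{for all }\alpha,x,y.\label{kernel}
\end{gather}
The integral is comparable to $(1+\rho_\infty)^{-(d-s+|\alpha|)}$ unless $s=d$ and $\alpha=0$, when it is a logarithm. We put $\ell_\alpha=\log L$ in this exceptional case and $\ell_\alpha=1$ otherwise.

\begin{theorem}\label{T:general}
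There are constants $C_\alpha$, depending only on $\alpha,d,m,s,c_0,M$, with the following property. For all $L$ and $N$ there are rational maps $\Cs\mapsto\Cs_k$, $k=1,\dots,N+1$, without poles in $\mathfrak K$, such that for every $\Cs\in\mathfrak K$:
\begin{enumerate}
\item[(i)] $\Cs=\sum_{k=1}^{N+1}\Cs_k$. If $\Cs$ is real, each $\Cs_k$ is real, symmetric and positive definite. If $\Cs$ is translation invariant, so is each $\Cs_k$.
\item[(ii)] $\Cc_k(x,y)=0$ if $k\le N$ and $\rho_\infty(x,y)\ge\frac12L^k$.
\item[(iii)] $\|\nabla^\alpha\Cc_k(x,y)\|\le C_\alpha\,\ell_\alpha\,L^{-(k-1)(d-s+|\alpha|)}$ for all $\alpha,k,x,y$.
\end{enumerate}
Conversely, any sum of operators satisfying {\rm(ii)} and {\rm(iii)} obeys \eqref{kernel} with constants independent of $N$.
\end{theorem}

If $z\mapsto\Cs_z\in\mathfrak K$ is holomorphic for $|z|<r$, Cauchy's formula gives (iii) for the $j$th derivative at $0$, with the additional factor $j!\,r^{-j}$. A covariance on $\mathcal X_N$ is treated by extending it as $L^{Ns}\,\id$ on constant fields and restricting the resulting quadratic forms to $\mathcal X_N$. The Green functions of \cite{AKM13} correspond to $s=2$. Since \eqref{kernel} involves differences of all orders, the theorem does not cover operators with rough coefficients.

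We turn to difference operators, so that $s=2$. As in \cite{Buc18} we allow higher order terms. Let $I\subset\N_0^d\setminus\{0\}$ be a finite set containing the unit vectors. For $A$ in the space $\mathcal L_{\rm sym}$ of symmetric maps on $(\R^m)^I$, or in its complexification, let
\[
\As=\sum_{\beta,\gamma\in I}(\nabla^\beta)^*A_{\beta\gamma}\nabla^\gamma .
\]
The multiplier $\hA(p)$ of $\As$ is a trigonometric polynomial which is linear in $A$, Hermitian for real $A$, and vanishes to second order at $p=0$. Put
\[
U=\{A\in\mathcal L_{\rm sym}\colon \hA(p)\ge c|p|^2\text{ for some $c>0$ and all $p$}\},\qquad U_\C=U+i\mathcal L_{\rm sym}.
\]
The open convex cone $U$ contains all positive definite $A$. For $A\in U_\C$ let $\Cs_A$ be the inverse of $\As$ on fields with mean zero.

A \emph{weight} is a continuous concave function $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and $\omega(2t)-\omega(t)\to\infty$ as $t\to\infty$. It is \emph{admissible} if it satisfies Ingham's condition \cite{Ing34}
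\begin{equation}\label{ingham}
\int_1^\infty\omega(t)\,t^{-2}\,dt<\infty .
\end{equation}
Examples are $t^\gamma$ with $0<\gamma<1$, and weights growing like $t/(\log t)^2$. We set
\[
\Gamma_k(p)=(L^{-k}+|p|)^{-2}\,e^{-\omega(L^{k-1}|p|)} .
\]

\begin{theorem}\label{T:family}
Let $\omega$ and $\widetilde\omega$ be admissible weights. For all $L$ and $N$ there are translation invariant operators $\Cs_{A,k}$, $k=1,\dots,N+1$, whose kernels $\Cc_{A,k}(x-y)$ have mean zero, are holomorphic in $A\in U_\C$ and real for $A\in U$, and have the following properties. Here $p\in\widehat\T_N\setminus\{0\}$, and no constant depends on $L$, $N$, $k$ or $j$.
\begin{enumerate}
\item[(i)] $\Cs_A=\sum_{k=1}^{N+1}\Cs_{A,k}$, and for $k\le N$ the kernel $\Cc_{A,k}$ is constant on $\{\rho_\infty(x,0)\ge\frac12L^k\}$.
\item[(ii)] Uniformly for $A$ in compact subsets of $U$,
\[
c\,\Gamma_k(p)\le\widehat\Cc_{A,k}(p)\le C\,\Gamma_k(p).
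\]
\item[(iii)] Uniformly for $A,A'$ in compact subsets of $U_\C$,
\[
\|\widehat\Cc_{A,k}(p)-\widehat\Cc_{A',k}(p)\|\le C\,\Gamma_k(p)\,e^{-\widetilde\omega(L^{k-1}|p|)} .
\]
\item[(iv)] Let $K\subset U$ be compact and $0<r<\dist(K,\partial U)$. For $A\in K$, $\dot A\in\mathcal L_{\rm sym}$ with $\|\dot A\|\le1$, and all $\alpha\in\N_0^d$, $j\ge0$ and $x$,
\[
\|\nabla^\alpha D_A^j\Cc_{A,k}(x)(\dot A,\dots,\dot A)\|\le C_\alpha(K,r)\,j!\,r^{-j}\,\ell_\alpha\,L^{-(k-1)(d-2+|\alpha|)} .
\]
\end{enumerate}
\end{theorem}

If $A\ge c_0$, every $r<c_0$ is allowed in (iv). No $r>c_0$ is possible, because $z\mapsto\Cs_{(c_0-z)\id}$ has a pole at $c_0$. The factor $\log L$ for $d=2$ is necessary, since then $\Cc_A(0)\ge cN\log L$. Two features of \cite{Buc18} are not retained: our kernels are not polynomials in $A$, and the constants in (i) depend on $A$.

Let $\E_{A,k}$ be the expectation for the centred Gaussian measure on $\mathcal X_N$ with covariance $\Cs_{A,k}$.

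\begin{cor}\label{C:int}
Let $F$ be a bounded measurable function of the differences $\varphi(x)-\varphi(y)$, where $x,y$ range over a cube of integer side $l\ge L^k$ (the whole torus if $l\ge L^N$). For $A$ in a compact subset of $U$, $\|\dot A\|\le1$ and $j\ge0$,
\[
\Bigl|\frac{d^j}{dt^j}\Big|_{t=0}\E_{A+t\dot A,k}F\Bigr|\le C^{j+1}j!\,\Bigl(\frac{l}{L^{k-1}}\Bigr)^{jd/2}\bigl(\E_{A,k}|F|^2\bigr)^{1/2},
\]
with $C$ independent of $F,l,L,N,k,j$.
\end{cor}

Neither \eqref{ingham} nor \eqref{lower} can be omitted.

\begin{prop}\label{P:opt}
Fix $L$.
\begin{enumerate}
\item[(i)] Let $A\in U$ and let $\omega$ be a weight which is not admissible. There are no decompositions as in Theorem~\ref{T:family}{\rm(i)} with $\|\widehat\Cc_{A,k}(p)\|\le C\Gamma_k(p)$ uniformly in $k$ and $N$.
\item[(ii)] There are real operators $\Cs\ge0$ which satisfy \eqref{kernel} uniformly in $N$, but are not sums of nonnegative operators obeying Theorem~\ref{T:general}{\rm(ii),(iii)} uniformly in $N$.
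\end{enumerate}
\end{prop}

\section{Construction of the finite range decomposition}\label{S:con}

We compare two decompositions of $\Cs$. The first has finite range but no sign. The second is strictly positive but has infinite range. The difference of their partial sums turns out to be so well localised that it can be truncated without loss of positivity.

The second decomposition consists of Schur complements, as in the block spin method \cite{GK80}. Localisation is measured by commutators, in the spirit of \cite{Bea77}. The step of splitting off a model covariance has a counterpart for log-correlated fields in \cite{JSW18,AJJ20}.

We begin with properties of weights. A weight is strictly increasing and subadditive, so $|\omega(t)-\omega(u)|\le\omega(|t-u|)$. Summing dyadic increments gives, for every $r>0$ and $n\ge0$,
\begin{equation}\label{rapid}
\sup_{t\ge1}e^{\omega(t)-\omega(2^nt)}\le C_r2^{-rn},\qquad e^{-\omega(t)}\le C_r(1+t)^{-r}.
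\end{equation}
An admissible weight is $o(t)$. The next lemma is a variant of the classical construction of non-quasianalytic cut-off functions \cite[Section~1.3]{Hor}.

\begin{lemma}\label{L:cut}
Let $\omega$ be admissible. There is a real even function $\zeta\in C_c^\infty((-\frac18,\frac18)^d)$, equal to $1$ near $0$, such that for all $B\ge1$, $t>0$ and $\eta\in\R^d$,
\begin{equation}\label{moment}
(B|\eta|/t)^{\lfloor\omega(t)\rfloor}\,|\widehat\zeta(\eta)|\le C_B\,e^{-B\omega(t)}(1+|\eta|)^{-d-1}.
\end{equation}
The even probability density $\kappa=\widehat\zeta^{\,2}/\int\widehat\zeta^{\,2}$ satisfies $\kappa(\eta)\le C_Be^{-B\omega(|\eta|)}$ for every $B$, and $\widehat\kappa$ is supported in $(-\frac14,\frac14)^d$.
\end{lemma}

\begin{proof}
Let $t_i=\omega^{-1}(i)$ for $i\ge1$. Then $\sum_i1/t_i=\int_0^\infty\lfloor\omega(t)\rfloor t^{-2}dt<\infty$. Hence there are $b_i>0$ with $\sum_ib_i<\frac1{64}$ and $b_it_i\to\infty$. Take an even $\zeta_0\in C_c^\infty((-\frac1{16},\frac1{16})^d)$ which equals $1$ on $[-\frac1{32},\frac1{32}]^d$. Let $\zeta$ be its convolution with the uniform distributions on all the cubes $[-b_i,b_i]^d$.

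The Fourier transform of the $i$th distribution is bounded by $\min(1,\sqrt d/(b_i|\eta|))$. For $i\le n=\lfloor\omega(t)\rfloor$ we have $t_i\le t$. So the left side of \eqref{moment} is at most
\[
|\widehat\zeta_0(\eta)|\prod_{i\le n}\frac{B\sqrt d}{b_it_i}\le C_Be^{-B(n+1)}|\widehat\zeta_0(\eta)| .
\]
This proves \eqref{moment}. The bound on $\kappa$ follows with $t=|\eta|$, and $\widehat\kappa$ is a multiple of $\zeta*\zeta$.
\end{proof}

For the rest of this section $\Cs\in\mathfrak K$, and constants do not depend on $\Cs$, $L$, $N$ or the scale. Define $J\ge1$ by $2^J\le L^N<2^{J+1}$.

\begin{lemma}\label{L:signed}
There are symmetric operators $\Hs_0,\dots,\Hs_J$, linear in $\Cs$, with sum $\Cs$ and
\begin{equation}\label{Hbound}
\Hc_j(x,y)=0\ \text{ if }\rho_\infty(x,y)\ge2^j,\qquad\|\nabla^\alpha\Hc_j(x,y)\|\le C_\alpha2^{j(s-d-|\alpha|)} .
\end{equation}
\end{lemma}

\begin{proof}
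Fix an even $\chi\in C_c^\infty((-\frac14,\frac14)^d)$ which equals $1$ near $0$. For $0\le j<J$ let $\chi_j(x,y)$ be the periodisation of $\chi(2^{-j}(x-y))$. Let $\Ec_j=0$ if $s<d$, and
\[
\Ec_j(x,y)=\tfrac12\bigl(\Cc(x,x+2^j\mathrm e_1)+\Cc(y+2^j\mathrm e_1,y)\bigr)\quad\text{if }s=d.
\]
Put $\chi_{-1}=0$, $\chi_J=1$, $\Ec_{-1}=\Ec_J=0$, and
\[
\Hc_j=\chi_j(\Cc-\Ec_j)-\chi_{j-1}(\Cc-\Ec_{j-1})=(\chi_j-\chi_{j-1})(\Cc-\Ec_j)+\chi_{j-1}(\Ec_{j-1}-\Ec_j).
\]
These kernels are symmetric, have the stated support, and sum to $\Cc$. On the support of $\chi_j-\chi_{j-1}$ we have $1+\rho_\infty(x,y)\asymp2^j$. The discrete product rule and \eqref{kernel} therefore bound all terms of $\nabla^\alpha\Hc_j$, except, when $s=d$, those in which $\Cc-\Ec_j$ or $\Ec_{j-1}-\Ec_j$ is not differentiated.

For these terms suppose that $1+\rho_\infty(x,y)$ and $1+\rho_\infty(x,y')$ are both comparable to $2^j$. Since $d\ge2$, the points $y$ and $y'$ are joined by a lattice path of length $O(2^j)$ on which $1+\rho_\infty(x,\cdot)\asymp2^j$. Summing \eqref{kernel} with $|\alpha|=1$ along it gives $\|\Cc(x,y)-\Cc(x,y')\|\le C$. The same holds in the first variable. Finally, $\|\Ec_{J-1}\|\le C$ by \eqref{kernel}. So the remaining terms are bounded as well.
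\end{proof}

For $q\in\widehat\T_N$ and an operator $X$, let $X^q$ be the operator whose kernel is that of $X$ multiplied by $e^{i\langle q,x-y\rangle}$. It is a unitary conjugate of $X$. Define
\[
[X]_j=\max_{q\ne0}\frac{\|X^q-X\|}{2^j|q|},\qquad\|X\|_j=\|X\|+[X]_j,
\]
and the multipliers $\nu=|p|+L^{-N}$ and $\xi_j=2^j\nu$. Since $(XY)^q=X^qY^q$, and $f^q(p)=f(p-q)$ for a multiplier $f$, we have
\begin{equation}\label{rules}
\begin{gathered}
{}[XY]_j\le[X]_j\|Y\|+\|X\|[Y]_j,\qquad[X^{-1}]_j\le\|X^{-1}\|^2[X]_j,\\
[X]_j=2^{l-j}[X]_l,\qquad[f(\xi_j)]_j\le\Lip f .
\end{gathered}
\end{equation}
In particular $\|\cdot\|_j$ is submultiplicative.

\begin{lemma}\label{L:weight}
There is an admissible weight $\omega$ with $\Lip\omega\le1$, depending only on $d,m,s,M$, such that with $w_j=2^{js/2}e^{-\omega(\xi_j)}$,
\[
\|w_j^{-1}\Hs_jw_j^{-1}\|_j\le C\qquad(0\le j\le J).
\]
\end{lemma}

\begin{proof}
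Let $X$ be either $\Hs_j$ or $(\Hs_j^q-\Hs_j)/(2^j|q|)$ with $0<2^j|q|\le1$. By the product rule its kernel satisfies \eqref{Hbound}. Bounding row and column sums gives
\[
\|(1-4^j\Delta)^nX(1-4^j\Delta)^{n'}\|\le C_{n,n'}2^{js}.
\]
As $2^j\le L^N$, the multiplier $\xi_j$ is at most a constant times that of $1-4^j\Delta$. Hence there are constants $1\le K_0\le K_1\le\dots$ with $\|\xi_j^nX\xi_j^{n'}\|\le K_nK_{n'}2^{js}$ for all $n,n'\ge0$. Put
\[
\omega(t)=\sum_{n\ge1}\log\Bigl(1+\frac t{4^nK_n}\Bigr).
\]
This function is concave, with $0\le\omega'\le1$ and $\omega(t)\le\sqrt t$. Each term contributes to $\omega(2t)-\omega(t)$ a nonnegative amount which tends to $\log2$. Thus $\omega$ is an admissible weight.

Expanding the product, we get $e^{\omega(t)}=1+\sum_{n\ge1}c_nt^n$ with
\[
0\le c_n\le\sum_{i\ge n}(4^iK_i)^{-1}\le2^{-n}/K_n .
\]
Therefore $\|w_j^{-1}Xw_j^{-1}\|\le(K_0+1)^2$. Finally, $(w_j^{-1}\Hs_jw_j^{-1})^q=v\,w_j^{-1}\Hs_j^qw_j^{-1}\,v$, where $v=w_j/w_j^q$ satisfies $|\log v|\le2^j|q|$. This bounds the quotient in $[\,\cdot\,]_j$ for $2^j|q|\le1$. For larger $q$ the bound on the norm suffices.
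\end{proof}

We fix this weight until the end of the section. By \eqref{rapid},
\begin{equation}\label{square}
\nu^s\sum_{j=0}^Jw_j^2=\sum_{j=0}^J\xi_j^se^{-2\omega(\xi_j)}\le C .
\end{equation}
In view of \eqref{lower} we can thus choose a constant $\delta>0$ such that
\[
\Ss=\Cs-\delta\sum_{l=0}^Jw_l^2=\sum_{l=0}^Jw_l\Bs_lw_l,\qquad\Bs_l=w_l^{-1}\Hs_lw_l^{-1}-\delta,
\]
satisfies $\Re\Ss\ge c\nu^{-s}$. We have $\|\Bs_l\|_l\le C$, so \eqref{square} and the Cauchy--Schwarz inequality give $\|\nu^{s/2}\Ss\nu^{s/2}\|\le C$.

Let $\psi$ equal $0$ on $[0,1]$, equal $1$ on $[2,\infty)$, and be affine in between. Put $\psi_j=\psi(\xi_j)$ and $a_j=\nu^{s/2}\psi_j$, and note that $\psi_j\psi_{j-1}=\psi_{j-1}$. For $0\le j<J$ define
\[
\Ns_j=a_j\Ss a_j+1-\psi_j^2,\qquad\Ts_j=\Ss a_j\Ns_j^{-1}a_j\Ss .
\]
Since $\Re\Ns_j\ge c$, the inverse exists and $\|\Ns_j^{-1}\|\le C$. We also put $\Ts_{-1}=0$ and $\Ts_J=\Ss$.

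\begin{lemma}\label{L:schur}
For $0\le j<J$ we have $\Ts_j\psi_{j-1}=\Ss\psi_{j-1}$ and $\psi_{j-1}\Ts_j=\psi_{j-1}\Ss$. If $\Cs$ is real, then $\Ts_{j-1}\le\Ts_j$ for $0\le j\le J$.
\end{lemma}

\begin{proof}
We have $\Ns_j\nu^{-s/2}\psi_{j-1}=a_j\Ss\psi_{j-1}$. Hence $\Ts_j\psi_{j-1}=\Ss a_j\nu^{-s/2}\psi_{j-1}=\Ss\psi_{j-1}$. The second identity is the transpose. For real $\Cs$, $f\in\mathcal V_N$ and $0\le j<J$,
\[
\langle f,\Ts_jf\rangle=\max_{g\in\mathcal V_N}\Bigl(2\langle\Ss f,a_jg\rangle-\langle a_jg,\Ss a_jg\rangle-\langle g,(1-\psi_j^2)g\rangle\Bigr).
\]
This shows that $0\le\Ts_j\le\Ss$. If $g$ is the maximiser for $j-1$, then $g'=\psi_{j-1}g$ satisfies $a_jg'=a_{j-1}g$ and $(1-\psi_j^2)g'=0$. Testing with $g'$ gives $\Ts_{j-1}\le\Ts_j$.
\end{proof}

The main estimate concerns the difference of the partial sums,
\[
\Ys_j=\sum_{l=0}^jw_l\Bs_lw_l-\Ts_j .
\]
Note that $\Ys_{-1}=\Ys_J=0$.

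\begin{lemma}\label{L:key}
For $0\le j<J$ we have $\|w_{j+1}^{-1}\Ys_jw_{j+1}^{-1}\|_j\le C$.
\end{lemma}

\begin{proof}
We first show that $\|\Ys_j\|_j\le C2^{js}$. Write $l=j+n$ and $n_+=\max(n,0)$. By \eqref{rules},
\begin{equation}\label{scales}
\|\Bs_l\|\le C,\qquad[\Bs_l]_j\le C2^n,\qquad\|w_l\|_j\le C2^{ls/2}2^{n_+}.
\end{equation}
Hence $\sum_{l\le j}\|w_l\Bs_lw_l\|_j\le C2^{js}$. Next, $a_jw_l=f_n(\xi_j)$ with $f_n(t)=\psi(t)(2^nt)^{s/2}e^{-\omega(2^nt)}$. These functions are uniformly bounded and vanish for $t\le1$. Differentiating and using \eqref{rapid}, we find
\[
\Lip f_n\le C2^{n\min(1,s/2)}\quad(n\le0),\qquad\sup f_n+\Lip f_n\le C_r2^{-rn}\quad(n>0)
\]
for every $r$. Insert these bounds and \eqref{scales} into
\[
a_j\Ss a_j=\sum_lf_n(\xi_j)\Bs_lf_n(\xi_j),\qquad a_j\Ss=\sum_lf_n(\xi_j)\Bs_lw_l .
\]
The resulting series in $n$ are geometric, and we get $[a_j\Ss a_j]_j\le C$ and $\|a_j\Ss\|_j\le C2^{js/2}$. In the same way $\|\Ss a_j\|_j\le C2^{js/2}$. By \eqref{rules}, $\|\Ns_j^{-1}\|_j\le C$. Thus $\|\Ts_j\|_j\le C2^{js}$, which proves the claim.

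Now abbreviate $w=w_{j+1}$, $\phi=\psi_{j-1}$ and $Z=\sum_{l>j}w_l\Bs_lw_l$. Lemma~\ref{L:schur} gives $\Ys_j\phi=-Z\phi$ and $\phi\Ys_j=-\phi Z$. Therefore
\begin{equation}\label{split}
\Ys_j=(1-\phi)\Ys_j(1-\phi)-Z\phi-\phi Z(1-\phi).
\end{equation}
The multiplier $1-\phi$ vanishes for $\xi_j\ge4$, so $\|(1-\phi)/w\|_j\le C2^{-js/2}$. Together with the claim this bounds the first term.

For the other two write $l=j+1+n$ with $n\ge0$. Then $w_l/w=h_n(\xi_{j+1})$, where
\[
h_n(t)=2^{ns/2}e^{\omega(t)-\omega(2^nt)}\le2^{ns/2},\qquad|h_n'|\le2^{n+1}h_n .
\]
Since $\phi$ vanishes for $\xi_{j+1}\le4$, \eqref{rapid} yields
\[
\|w_l/w\|_j\le C2^{n(1+s/2)},\qquad\|\phi w_l/w\|_j\le C_r2^{-rn}.
\]
With $\|\Bs_l\|_j\le C2^n$ and $r$ large, the sums over $l$ are bounded.
\end{proof}

Let $\kappa$ be given by Lemma~\ref{L:cut}, and let $n_0\ge1$ be an integer to be chosen. If $0\le j\le J-n_0$, let $\widetilde\Ys_j$ be obtained by multiplying the kernel of $\Ys_j$ by the periodisation of $\widehat\kappa(2^{-j-n_0}(x-y))$. For the other $j$ put $\widetilde\Ys_j=\Ys_j$.

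\begin{lemma}\label{L:trunc}
We have $\|w_{j+1}^{-1}(\widetilde\Ys_j-\Ys_j)w_{j+1}^{-1}\|\le C2^{-n_0}$, with $C$ independent of $n_0$.
\end{lemma}

\begin{proof}
We may assume $0\le j\le J-n_0$. Let $R=2^{j+n_0}$ and $h=2\pi R/L^N\le2\pi$. By Poisson summation,
\[
\widetilde\Ys_j=h^d\sum_{\eta\in h\Z^d}\kappa(\eta)\,\Ys_j^{\eta/R},\qquad h^d\sum_{\eta\in h\Z^d}\kappa(\eta)=1 .
\]
Put $w=w_{j+1}$, $X=w^{-1}\Ys_jw^{-1}$ and $q=\eta/R$. Then $w^{-1}\Ys_j^qw^{-1}=vX^qv$, where $v=w^q/w$ satisfies $|\log v|\le\omega(2^{1-n_0}|\eta|)\le2^{1-n_0}|\eta|$. Lemma~\ref{L:key} gives
\[
\|vX^qv-X\|\le C2^{-n_0}|\eta|\,e^{2\omega(|\eta|)} .
\]
The function $\kappa(\eta)|\eta|e^{2\omega(|\eta|)}$ decays faster than any power, so its Riemann sums are bounded for $h\le2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
For $0\le j\le J$ set
\begin{equation}\label{Dj}
\begin{aligned}
\Ds_j&=\Hs_j-\widetilde\Ys_j+\widetilde\Ys_{j-1}\\
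&=\delta w_j^2+(\Ts_j-\Ts_{j-1})+(\Ys_j-\widetilde\Ys_j)-(\Ys_{j-1}-\widetilde\Ys_{j-1}).
\end{aligned}
\end{equation}
By the first line, $\sum_j\Ds_j=\Cs$, and for $j\le J-n_0$ the kernel of $\Ds_j$ vanishes when $\rho_\infty(x,y)\ge\frac12 2^{j+n_0}$. Since $w_{j+1}\le2^{s/2}w_j$, the second line and Lemmas~\ref{L:schur} and~\ref{L:trunc} give $\Ds_j\ge(\delta-C2^{-n_0})w_j^2$ for real $\Cs$. We fix $n_0$ so that this is at least $\frac\delta2w_j^2$.

For every $\Cs\in\mathfrak K$, Lemmas~\ref{L:weight}, \ref{L:key} and~\ref{L:trunc} give $\|w_j^{-1}\Ds_jw_j^{-1}\|\le C$. Moreover, as $2^j\le L^N$, the point mass $\mathbf 1_x$ satisfies
\[
\|w_j(\nabla^*)^\beta\mathbf 1_x\|_2^2\le L^{-Nd}\sum_{p\in\widehat\T_N}|p|^{2|\beta|}w_j(p)^2\le C_\beta2^{j(s-d-2|\beta|)} .
\]
Testing $\Ds_j$ with two such differences of point masses, we obtain
\begin{equation}\label{Dbound}
\|\nabla^\alpha\mathcal D_j(x,y)\|\le C_\alpha2^{j(s-d-|\alpha|)} .
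\end{equation}

For real $\Cs$ we have $\Ds_0\ge c_1\id$ with a constant $c_1>0$. Put $\Ds_j=(c_1/n_0)\id$ for $-n_0<j<0$ and subtract the sum of these operators from $\Ds_0$. This preserves the sum, the ranges, positive definiteness and \eqref{Dbound}.

For $k\le N$ let $\Cs_k$ be the sum of the $\Ds_j$ with $L^{k-1}<2^{j+n_0}\le L^k$, and let $\Cs_{N+1}$ be the sum of the remaining ones. Each sum has at least one and at most $C\log L$ terms. The sum rule, positivity and (ii) follow, and (iii) follows by summing \eqref{Dbound}. Apart from the inversion of $\Ns_j$, every step is polynomial in $\Cs$. Every step preserves symmetry, reality and translation invariance.

For the converse, note that $\nabla^\alpha\Cc_k(x,y)=0$ unless $\frac12L^k+|\alpha|>\rho_\infty(x,y)$. Summing (iii) over these $k$ gives \eqref{kernel}, with constants which may depend on $L$ but not on $N$.
\end{proof}

\section{Estimates for fixed $A$}\label{S:fix}

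For difference operators the Schur complements can be replaced by an explicit formula. It contains two parameters $\tau$ and $\sigma$, of which it is an entire function. We show that it is positive when the parameters are large. They are chosen as functions of $A$ in the next section.

From now on $\omega,\widetilde\omega$ are the weights of Theorem~\ref{T:family}, and $\zeta,\kappa$ are given by Lemma~\ref{L:cut} for the admissible weight $\Omega=\omega+\widetilde\omega$. Write $L=\lambda^{n_L}$ with $n_L=\lfloor\log_2L\rfloor$, so that $2\le\lambda<4$. All constants are uniform in $\lambda$. For $p\in(\R/2\pi\Z)^d$ we now put
\[
\xi_j=\lambda^j|p|,\qquad g_j=\lambda^{2j}(1+\xi_j)^{-2},\qquad E_j=e^{-\Omega(\xi_j)},\qquad S(p)=\hA(p)^{-1}\quad(p\ne0).
\]
The degree of a trigonometric polynomial is measured in the maximum norm. For real $A,\tau,\sigma$, all functions of $p$ constructed below are Hermitian and satisfy $f(-p)=\overline{f(p)}$, so they define real symmetric operators.

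\begin{lemma}\label{L:P}
There are trigonometric polynomials $P_j$, $j\ge0$, of degree less than $\lambda^j/8$ and holomorphic in $A\in U_\C$, with $P_0=0$, such that for $j\ge1$, locally uniformly in $A$,
\[
\|P_j\|\le Cg_j,\qquad\|P_j-P_{j-1}\|\le Cg_jE_{j-1},\qquad\|P_j-S\|\le Cg_jE_j\ \text{ if }\xi_j\ge2 .
\]
\end{lemma}

\begin{proof}
Let $A$ range over a compact subset of $U_\C$. The Hermitian part of $\hA(p)$ is at least $c|p|^2$, and $\|\hA(p+z)-\hA(p)\|\le C|p||z|$ for $z\in\C^d$ with $|z|\le|p|$. Hence there is $b\in(0,\frac12]$ such that $S(p+z)$ is holomorphic and bounded by $C|p|^{-2}$ for $|z|\le b|p|$.

For $j\ge1$ let $S_j=S\,\mathbf 1_{\{\xi_j\ge1\}}$, so that $\|S_j\|\le C\lambda^{2j}$, and define
\[
P_j(p)=(2\pi)^{-d}\int_{\R^d}\widehat\zeta(\eta)\,S_j(p-\lambda^{-j}\eta)\,d\eta .
\]
Its Fourier coefficients are those of $S_j$ multiplied by $\zeta(\lambda^{-j}x)$. Thus $P_j$ has the stated degree. It is holomorphic in $A$, and $\|P_j\|\le C\lambda^{2j}$.

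Suppose that $\xi_j\ge2$ and $n=\lfloor\Omega(\xi_j)\rfloor\ge1$. Let $Q$ be the Taylor polynomial of $z\mapsto S(p+z)$ of degree $n-1$. By Cauchy's estimate, the term of order $i$ in the Taylor series is bounded by $C\lambda^{2j}(|z|/(b|p|))^i$. It follows that
\[
\|S_j(p+z)-Q(z)\|\le C\lambda^{2j}\Bigl(\frac{2|z|}{b|p|}\Bigr)^n\quad\text{for all }z\in\R^d .
\]
Indeed, for $|z|\le\frac12b|p|$ we have $S_j(p+z)=S(p+z)$ and we sum the tail of the series. For larger $z$ we bound $S_j$ and $Q$ separately.

Since $\zeta=1$ near $0$, the integral of $(2\pi)^{-d}\widehat\zeta$ against a polynomial is its value at $0$. Now \eqref{moment} with $t=\xi_j$ and $B=2/b$ gives
\[
\|P_j-S\|\le C\lambda^{2j}E_j^2\le Cg_jE_j .
\]
This proves all three bounds when $\xi_j$ exceeds a suitable constant. For bounded $\xi_j$, and in particular for $j=1$, they follow from $\|P_j\|\le C\lambda^{2j}$.
\end{proof}

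For a bounded continuous function $f$ on $[0,\infty)$ and $j\ge0$ let
\[
\langle f\rangle_j(p)=\int_{\R^d}\kappa(\eta)\,f\bigl(\xi_j(p-\lambda^{-j}\eta)\bigr)\,d\eta .
\]
This is an even trigonometric polynomial of degree less than $\lambda^j/4$. The operation preserves order and constants. Since $|\xi_j(p-\lambda^{-j}\eta)-\xi_j(p)|\le|\eta|$, the decay of $\kappa$ shows that
\begin{equation}\label{moderate}
0<f(t)\le Be^{B\Omega(|t-t'|)}f(t')\ \text{ for all }t,t'\quad\Longrightarrow\quad\langle f\rangle_j\asymp f(\xi_j),
\end{equation}
with constants which depend on $f$ only through $B$. In particular $G_j=\lambda^{2j}\langle e^{-\Omega}\rangle_j$ satisfies
\begin{equation}\label{G}
G_j\asymp\lambda^{2j}E_j,\qquad G_{\le j}:=\sum_{i=1}^jG_i\le C\min(\lambda^{2j},|p|^{-2})\le Cg_j .
\end{equation}

Consider the entire function $\Phi(z)=(1-e^{-z})/z$. For $z\ge0$ we have $\Phi(z)\asymp1/(1+z)$ and $1-\Phi(z)\asymp z/(1+z)$. For $\tau\in\C$ put $\Lambda=e^{2\tau}$ and
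\[
\theta_j=\langle\Phi(\Lambda e^{-\Omega})\rangle_j,\qquad u_j=1-\theta_j,\qquad F_j=\theta_jP_j+e^{-\tau}u_jG_{\le j}.
\]
Then $F_0=0$, and $D_j=F_j-F_{j-1}$ has degree less than $\lambda^j/2$.

\begin{prop}\label{P:pos}
\begin{enumerate}
\item[(i)] Locally uniformly in $(A,\tau)\in U_\C\times\C$ we have $\|D_j\|\le Cg_jE_{j-1}$ for $j\ge1$, and $\sum_{j\ge1}D_j=S$ for $p\neq0$.
\item[(ii)] For compact $K\subset U$ there are $\tau_0$ and $c>0$ such that $D_j\ge ce^{-2\tau}g_jE_{j-1}$ for all $A\in K$, $\tau\ge\tau_0$ and $j\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the identity
\begin{equation}\label{three}
D_j=(\theta_j-\theta_{j-1})(P_j-e^{-\tau}G_{\le j})+\theta_{j-1}(P_j-P_{j-1})+e^{-\tau}u_{j-1}G_j .
\end{equation}

(i): On bounded sets $|1-\Phi(z)|\le C|z|$, so $|u_j|\le CE_j$. The bound follows from \eqref{three}, \eqref{G} and Lemma~\ref{L:P}. The same estimates give $F_j\to S$ for $p\ne0$.

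(ii): Let $\tau\ge0$. No constant in this argument depends on $\tau$. The functions $1/(1+\Lambda e^{-\Omega})$ and $\Lambda e^{-\Omega}/(1+\Lambda e^{-\Omega})$ satisfy the hypothesis of \eqref{moderate} with $B=1$. Hence
\begin{equation}\label{theta}
\theta_j\asymp(1+\Lambda E_j)^{-1},\qquad u_j\asymp\Lambda E_j\theta_j,
\end{equation}
and consequently
\[
\frac{\theta_{j-1}u_j}{\theta_ju_{j-1}}\le C\frac{E_j}{E_{j-1}},\qquad\frac{\theta_{j-1}E_{j-1}}{\theta_ju_{j-1}}\le C(\Lambda^{-1}+E_j).
\]
Both $E_j/E_{j-1}$ and $E_j$ tend to zero as $\xi_j\to\infty$. For large $\xi_j$ we therefore have
\[
\theta_j-\theta_{j-1}=\theta_ju_{j-1}-\theta_{j-1}u_j\ge\tfrac12\theta_ju_{j-1}.
\]
Since $S\ge cg_j$, we also have $P_j-e^{-\tau}G_{\le j}\ge\frac c2g_j$ if $\xi_j$ and $\tau$ are large. The last term of \eqref{three} is nonnegative. So there is $R$ such that, for $\xi_j\ge R$ and all large $\tau$,
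\[
D_j\ge\theta_ju_{j-1}g_j\bigl(\tfrac c4-C\Lambda^{-1}-CE_j\bigr)\ge\tfrac c8\,\theta_ju_{j-1}g_j\ge c'\Lambda^{-1}g_jE_{j-1}.
\]
Keep this $R$ fixed. For $\xi_j\le R$, \eqref{theta} gives $\theta_j+\theta_{j-1}\le C_R\Lambda^{-1}$. Thus $u_{j-1}\ge\frac12$ for large $\tau$, and \eqref{three} yields $D_j\ge(c_Re^{-\tau}-C_Re^{-2\tau})g_j$. This proves (ii).
\end{proof}

To make the high frequency tails nearly independent of $A$ we add a telescoping family with slower decay. This idea is due to Buchholz \cite{Buc18}. To cover the whole cone $U$ we need a family which can be made small at low frequencies without changing its tail. For $\sigma\in\C$ let
\[
H_\sigma(t)=\int_t^\infty\bigl(1-\exp(-\sigma e^{-t'})\bigr)\frac{dt'}{1+t'},\qquad v_\sigma(t)=(1+t)^{-2}e^{-\omega(t)-H_\sigma(t)} .
\]
Put $W_0^\sigma=0$ and $W_j^\sigma=\lambda^{2j}\langle v_\sigma\rangle_j$ for $j\ge1$. These are entire functions of $\sigma$.

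\begin{lemma}\label{L:W}
Let $j\ge1$.
\begin{enumerate}
\item[(i)] $|W_j^\sigma-W_j^0|\le Cg_jE_j$, locally uniformly in $\sigma\in\C$.
\item[(ii)] $W_j^\sigma\asymp g_je^{-\omega(\xi_j)-H_\sigma(\xi_j)}$, uniformly in $\sigma\ge0$.
\item[(iii)] There is $R_1$ such that $W_j^\sigma\le\frac12W_{j-1}^\sigma$ whenever $\sigma\ge0$ and $\xi_j\ge R_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For bounded $\sigma$ we have $|H_\sigma(t)|\le Ce^{-t}\le Ce^{-\Omega(t)}$. Thus $|v_\sigma-v_0|\le C(1+t)^{-2}e^{-\Omega}$, and (i) follows from \eqref{moderate} and \eqref{rapid}.

For $\sigma\ge0$ we have $0\le-H_\sigma'\le1/(1+t)$. Hence $v_\sigma(t)/v_\sigma(t')\le(1+|t-t'|)^3e^{\omega(|t-t'|)}$, and \eqref{moderate} gives (ii). If $\xi_j>4\pi\sqrt d$, then $j\ge2$, and (ii) gives $W_j^\sigma/W_{j-1}^\sigma\le Ce^{\omega(\xi_{j-1})-\omega(\xi_j)}$. This tends to zero as $\xi_j\to\infty$, which proves (iii).
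\end{proof}

\section{Analytic dependence on $A$ and proof of Theorem~\ref{T:family}}\label{S:ana}

The parameters have to be large near the boundary of $U$ and near infinity. Convexity of $U$ allows us to achieve this holomorphically. Fix nonempty compact convex sets $K_n\subset\operatorname{int}K_{n+1}$, $n\ge1$, with union $U$, and put $K_0=\varnothing$.

\begin{lemma}\label{L:major}
For any real numbers $c_n$ there is a holomorphic function $f$ on $U_\C$, real on $U$, with $f\ge c_n$ on $K_n\setminus K_{n-1}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
By separation and compactness there are finitely many real affine functions $\varphi_{n,i}$ which are at most $-1$ on $K_n$ and whose maximum is at least $1$ on $K_{n+2}\setminus\operatorname{int}K_{n+1}$. For large $t_n$ the sum $f_n=\sum_ie^{t_n\varphi_{n,i}}$ is at most $2^{-n}$ on $K_n$ and at least $c_{n+2}$ on $K_{n+2}\setminus K_{n+1}$. Its entire extension satisfies $|f_n(A)|\le f_n(\Re A)$. Hence $f=|c_1|+|c_2|+\sum_nf_n$ converges locally uniformly on $U_\C$ and has the required properties.
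\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:family}]
By Lemma~\ref{L:major} and Proposition~\ref{P:pos}(ii) we can choose a holomorphic function $\tau(A)$ such that $D_j\ge cg_jE_{j-1}$, locally uniformly on $U$.

For $\xi_j\le R_1$ and $\sigma\ge0$, Lemma~\ref{L:W}(ii) gives $W_j^\sigma\le Cg_je^{-H_\sigma(R_1)}$. By monotone convergence, $H_\sigma(R_1)\to\infty$ as $\sigma\to\infty$. A second application of Lemma~\ref{L:major} thus gives a holomorphic function $\sigma(A)$, nonnegative on $U$, such that $W_j^{\sigma(A)}\le\frac12D_j$ for $A\in U$ and $\xi_j\le R_1$. Neither function depends on $L$ or $N$. Define
\[
\widetilde D_j=D_j+W_{j-1}^{\sigma(A)}-W_j^{\sigma(A)}\qquad(j\ge1).
\]
These trigonometric polynomials have degree less than $\lambda^j/2$, are holomorphic in $A$, and sum to $S$ for $p\ne0$. For real $A$ we have $\widetilde D_j\ge\frac12D_j$ if $\xi_j\le R_1$, and $\widetilde D_j\ge\frac12W_{j-1}^{\sigma(A)}$ otherwise. Proposition~\ref{P:pos} and Lemma~\ref{L:W} now give
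\begin{equation}\label{single}
\widetilde D_j\asymp g_je^{-\omega(\xi_{j-1})},\qquad\|\widetilde D_j-(W_{j-1}^0-W_j^0)\|\le Cg_je^{-\Omega(\xi_{j-1})},
\end{equation}
locally uniformly on $U$ and on $U_\C$, respectively.

Let $J_k=\{j\colon(k-1)n_L<j\le kn_L\}$ for $k\le N$, and $J_{N+1}=\{j\colon j>Nn_L\}$. Put
\begin{equation}\label{defC}
\widehat\Cc_{A,k}(p)=\sum_{j\in J_k}\widetilde D_j(p)\quad(p\ne0),\qquad\widehat\Cc_{A,k}(0)=0 .
\end{equation}
The series for $k=N+1$ converges locally uniformly in $A$. For $k\le N$ the sum has degree less than $\frac12L^k$, and removing the zero mode changes the kernel by a constant. This proves (i).

Assertions (ii) and (iii) follow from \eqref{single} once we know that
\begin{equation}\label{sum}
\sum_{j\in J_k}g_je^{-\omega(\xi_{j-1})}\asymp\Gamma_k(p),
\end{equation}
and the same with $\Omega$ in place of $\omega$ on both sides. The argument applies to any weight, and there are three cases.

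If $L^{k-1}|p|\ge1$, then $g_j\asymp|p|^{-2}$ on $J_k$, and by \eqref{rapid} the sum is comparable to its first term. This covers $k=N+1$, since $L^N|p|\ge2\pi$. If $L^k|p|\le1$, the terms are comparable to $\lambda^{2j}$ and the sum to $L^{2k}$. In the remaining case $\Gamma_k\asymp|p|^{-2}$, and there is $j\in J_k$ with $\xi_{j-1}<1\le\xi_j$. Its term is comparable to $|p|^{-2}$, and the other terms decay geometrically on both sides. This proves \eqref{sum}. For $k\le N$ the argument holds for all $p\ne0$, and \eqref{defC} does not involve $N$.

By (ii) and (iii), $\|\widehat\Cc_{A,k}\|\le C\Gamma_k$ on compact subsets of $U_\C$. At most $C(L^Nt)^d$ nonzero $p\in\widehat\T_N$ satisfy $|p|\le t$. Summing over the shells $t/2<|p|\le t$ with $t\in2^{\Z}L^{-(k-1)}$, we get
\begin{align*}
\|\nabla^\alpha\Cc_{A,k}(x)\|&\le\frac C{L^{Nd}}\sum_{p\ne0}|p|^{|\alpha|}\Gamma_k(p)\le C_\alpha\sum_t\frac{t^{d+|\alpha|}}{(L^{-k}+t)^2}\,e^{-\omega(L^{k-1}t/2)}\\
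&\le C_\alpha\,\ell_\alpha\,L^{-(k-1)(d-2+|\alpha|)} .
\end{align*}
The points $A+z\dot A$ with $A\in K$, $\|\dot A\|\le1$ and $|z|\le r$ form a compact subset of $U_\C$. Cauchy's formula in $z$ gives (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:int}]
As in \cite{Buc18}, we first pass to a smaller torus. If $2l<L^N$, then $k\le N$, and the Fourier coefficients of the polynomial in \eqref{defC} are supported in $|x|_\infty<\frac12L^k$. The covariances of differences within the cube are therefore the same on $\T_N$ and on the torus of side $2l$. So in all cases we may work on the torus of side $\min(2l,L^N)\ge L^{k-1}$, where (ii) and (iii) of Theorem~\ref{T:family} remain valid.

Let $X_z=\Cs_{A,k}^{-1/2}(\Cs_{A+z\dot A,k}-\Cs_{A,k})\Cs_{A,k}^{-1/2}$. For $|z|\le c$, these two bounds and the Schwarz lemma give for the Hilbert--Schmidt norm
\[
\|X_z\|_{\rm HS}^2\le C|z|^2\sum_pe^{-2\widetilde\omega(L^{k-1}|p|)}\le C|z|^2(l/L^{k-1})^d .
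\]
Hence the symmetric operator $Z_z=\id-(\id+X_z)^{-1}$ satisfies $\|Z_z\|_{\rm HS}\le\frac18$ in the disc $|z|\le c(l/L^{k-1})^{-d/2}$. In terms of the standard Gaussian vector $u=\Cs_{A,k}^{-1/2}\varphi$, the density of the measure at $A+z\dot A$ relative to that at $A$ is, for real $z$,
\[
\det(\id-Z_z)^{1/2}\exp(\tfrac12u^TZ_zu).
\]
This expression is holomorphic in the disc, and its squared $L^2$ norm is
\[
|\det(\id-Z_z)|\,\det(\id-2\Re Z_z)^{-1/2}\le\exp(C\|Z_z\|_{\rm HS}^2)\le C,
\]
because the linear terms in the logarithms cancel. Thus $\E_{A+z\dot A,k}F$ extends holomorphically to the disc and is bounded there by $C(\E_{A,k}|F|^2)^{1/2}$. Cauchy's formula completes the proof.
\end{proof}

\section{Optimality and proof of Proposition~\ref{P:opt}}\label{S:opt}

We use the following classical fact \cite[Chapter~III]{Koo88}. If $f\not\equiv0$ is an entire function of exponential type which is bounded on $\R$, then $\int_\R(1+t^2)^{-1}\log|f(t)|\,dt>-\infty$.

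\begin{proof}[Proof of Proposition~\ref{P:opt}]
(i): Suppose that such decompositions exist. For $k\le N$ the multiplier $\widehat\Cc_{A,k}$ agrees on $\widehat\T_N\setminus\{0\}$ with a trigonometric polynomial $Q_k$ of degree less than $\frac12L^k$. Every momentum lies within $CL^{-N}$ of this set. Bernstein's inequality $\|\nabla_pQ_k\|_\infty\le CL^k\|Q_k\|_\infty$ therefore gives $\|Q_k\|_\infty\le CL^{2k}$ when $N-k$ is large.

Take $N=2l$, fix $n\in\Z$, and let $f_l(z)=L^{-2l}Q_{l+n}(L^{-l}z\mathrm e_1)$. For large $l$ we have $\|f_l(z)\|\le CL^{2n}\exp(L^n|\operatorname{Im}z|)$, so the $f_l$ form a normal family. By assumption,
\[
\|f_l(t)\|\le CL^{2n}e^{-\omega(L^{n-1}|t|)}\quad\text{for }t\in2\pi L^{-l}\Z,\ 0<|t|\le\pi L^l .
\]
Every limit of a subsequence obeys this bound on all of $\R$. Since \eqref{ingham} fails, the limit vanishes. Thus $f_l\to0$ locally uniformly.

Let $p_l=2\pi L^{-l}\mathrm e_1$. We have shown that $L^{-2l}\widehat\Cc_{A,l+n}(p_l)\to0$ for each $n$. These terms are bounded by $C(L^{-n}+2\pi)^{-2}e^{-\omega(2\pi L^{n-1})}$, which is summable over $n\in\Z$. Hence $L^{-2l}\hA(p_l)^{-1}\to0$. This contradicts $\|\hA(p)\|\le C|p|^2$.

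(ii): Let $\Cs$ have the scalar multiplier $b\ge0$, where $b\not\equiv0$ is smooth, even and periodic, and vanishes on an open cube. Its kernel decays faster than any power, so \eqref{kernel} holds. Suppose that decompositions exist. After averaging over translations we may assume that each $\Cs_k$ is translation invariant. Then $0\le\widehat\Cc_k\le b$ on $\widehat\T_N$.

For $k\le N$ the function $\widehat\Cc_k$ is a trigonometric polynomial with at most $L^k$ consecutive frequencies in each coordinate. It vanishes on a product grid with at least $cL^N$ points on each side. Thus $\Cs_k=0$ for $k\le N-k_0$, with $k_0$ independent of $N$. The bounds of Theorem~\ref{T:general}(iii) now force $\nabla_{x_1}\nabla_{y_1}\Cc(0,0)\to0$ as $N\to\infty$. But this quantity converges to $(2\pi)^{-d}\int|e^{ip_1}-1|^2b(p)\,dp>0$.
\end{proof}

\end{document}
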